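# A short proof of the Ding–Li existence theorems for curvature equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li used curvature flows to construct closed star-shaped solutions of $F(\kappa)=G(X,\nu)$ under convexity conditions on $G$ in the normal variable. We give a short elliptic proof of both of their existence theorems, under weaker hypotheses. One test function gives the gradient estimate in all cases, and one identity gives the curvature estimates.

## 1. Results

Let $n\ge2$. A *star-shaped* hypersurface is a radial graph $M=\{\rho(x)x:x\in\mathbb S^n\}\subset\mathbb R^{n+1}$. We write $X$ for its position vector, $\nu$ for its outer normal, $h$ for its second fundamental form and $\kappa$ for its principal curvatures. Put
$$\rho=|X|,\qquad u=\langle X,\nu\rangle,\qquad T=X-u\nu,\qquad H=\textstyle\sum_i\kappa_i,\qquad \mathbf 1=(1,\dots,1).$$

**The curvature function.** Let $\Gamma\subset\mathbb R^n$ be an open symmetric convex cone containing the positive cone. Let $F\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one, with
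$$F>0\ \text{ and }\ F_i:=\partial F/\partial\kappa_i>0\ \text{ in }\Gamma,\qquad F=0\ \text{ on }\partial\Gamma .$$
This is [DL, Assumption 1.3], where smoothness and symmetry are implicit. We call $M$ *admissible* if $\kappa\in\Gamma$ everywhere. For $F=\sigma_k^{1/k}$ the cone is $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, and admissible means strictly $k$-convex.

**The right-hand side.** Fix $0<r_1<r_2$ and set
$$\mathcal A=\{r_1\le|X|\le r_2\},\qquad \mathcal D=\{(X,\nu)\in\mathcal A\times\mathbb S^n:u>0\}.$$
Let $G=\phi(X,\nu)\psi(u)$, where $\phi$ is smooth and positive on $\mathcal A\times\mathbb S^n$, and $\psi$ is smooth and positive on $(0,\infty)$. The barrier condition is
$$G\Big(X,\frac X\rho\Big)\ge\frac{F(\mathbf 1)}{r_1}\ \text{ if }\rho=r_1,\qquad G\Big(X,\frac X\rho\Big)\le\frac{F(\mathbf 1)}{r_2}\ \text{ if }\rho=r_2.\tag{1}$$
Consider the following conditions on $\mathcal D$, where $\varepsilon>0$ is a constant and $\partial_\rho$ is taken with $\nu$ fixed:

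- **(G1)** $\psi\equiv1$ and $\partial_\rho(\rho G)\le0$;
- **(G2)** $\partial_\rho(\rho G)\le-\varepsilon G$;
- **(G3)** $|u\psi'/\psi|\ge\varepsilon$.

These are (i), (iii) and (vi) of [DL, Assumption 1.4]. They cover all six cases there, since (iv) and (v) imply (i), and (ii) implies (vi).

Write $d_X$ for the derivative in $X$, and $D$ for the covariant derivative in $\nu\in\mathbb S^n$. For a unit vector $e\perp\nu$ put
$$W_G(e)=D^2G(e,e)+G .$$
This is the second derivative, in the direction $e$, of the degree-one homogeneous extension of $G(X,\cdot)$.

**Theorem 1.** *Assume (1) and one of (G1)–(G3). Assume also that one of the following holds on $\mathcal D$ for all unit $e\perp\nu$:*

- **(C1)** $W_G(e)>0$;
- **(C2)** $F=\sigma_k^{1/k}$ *with $2\le k\le n$, and* $\displaystyle W_G(e)\ge\frac{DG(e)^2}{G}-\frac{G\langle X,e\rangle^2}{ku^2}$;
- **(C3)** $F=\sigma_k^{1/k}$ *with $2\le k\le n$, and* $W_G(e)\ge0$.

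*Then $F(\kappa)=G(X,\nu)$ has a smooth, star-shaped, admissible solution $M\subset\mathcal A$.*

Ding and Li state their hypotheses with the Euclidean derivatives $d_\nu$ of an extension of $G(X,\cdot)$ off the sphere. Any extension may be used below.

**Corollary 2** ([DL, Theorems 1.5 and 1.6]). *Assume (1), one of (G1)–(G3), and $d_\nu G(\nu)\le G$. The conclusion of Theorem 1 holds in each of these cases:*

1. *$d_\nu^2\log G$ is positive definite;*
2. *$F=\sigma_k^{1/k}$ with $2\le k\le n$, and $d_\nu^2\log(G^k/u)$ is positive semidefinite;*
3. *$F=\sigma_k^{1/k}$ with $2\le k\le n$, and $w=(uG^{-\beta})^{1/(1-\beta)}$ is concave in $\nu$ for some $\beta\in(0,1)$.*

*Proof.* For unit $e\perp\nu$ we have $D^2G(e,e)=d_\nu^2G(e,e)-d_\nu G(\nu)$. Hence
$$W_G(e)\ge d_\nu^2G(e,e)=\frac{DG(e)^2}{G}+G\,d_\nu^2\log G(e,e).$$
So case 1 gives (C1). Case 2 gives (C2), because $d_\nu^2\log u(e,e)=-\langle X,e\rangle^2/u^2$.

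For case 3, let $x,y$ be positive functions of one variable and $z=x^sy^{1-s}$, with $0<s<1$. Differentiating $\log z$ twice gives
$$\frac{z''}{z}=s\frac{x''}{x}+(1-s)\frac{y''}{y}-\frac{s}{1-s}\Big(\frac{x'}x-\frac{z'}z\Big)^2.\tag{2}$$
Apply this to $u=G^\beta w^{1-\beta}$ along the line through $\nu$ in the direction $e$. Since $u''=0$ and $w''\le0$, we get $d_\nu^2G(e,e)\ge0$, which gives (C3). ∎

### Previous work

Caffarelli, Nirenberg and Spruck [CNS2] treated general $F$ when $G$ is independent of $\nu$. Guan, Ren and Wang [GRW] showed that curvature estimates fail for curvature quotients with general $G(X,\nu)$. Convexity in the gradient is a classical hypothesis for second derivative estimates; see [I, Gu].

For $F=\sigma_k^{1/k}$, Guan, Li and Li [GLL] solved the curvature measure problem, in which $G^k=uf(X)$. Other powers of $u$ are treated in [HX, XG]. For $1<k<n$, curvature estimates with no convexity assumption on $G$ are known for $k=2$ [GRW] and for $k=n-1,n-2$ [RW1, RW2]. Recently Yan [Yan] obtained them for $k\ge n/2$, and Yang [Yang] independently for $k>n/2$. These two proofs rest on substantial new concavity inequalities, and cover neither $3\le k<n/2$ nor general $F$. The only proof I know of the Ding–Li theorems in full is the one in [DL].

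### What is new

The proof in [DL] uses two flows, three gradient lemmas and four lemmas bounding the speed. Its curvature estimate for general $F$ needs a case analysis of third-order terms. Here:

- There are no flows and no speed estimates.
- The function $u\rho^{-p}$ gives the gradient estimate in all six cases and for every $F$. Only the exponent changes.
- Once the hypothesis is expressed through $W_G$, the curvature estimate for general $F$ is the single inequality (10). Its only third-order term has a good sign and is discarded.

Theorem 1 is also stronger. For general $F$ it allows (i) and (vi), which [DL, Theorem 1.5] does not. Moreover, the hypotheses of that theorem force $GW_G(e)>DG(e)^2$, whereas (C1) asks only for $W_G>0$. For example, $G=\rho^{-2}(1+\langle\nu,v\rangle)$ with $\sqrt3/2<|v|<1$ satisfies (C1), but violates the stronger inequality where $\langle\nu,v\rangle=-1/2$. We make no claim about convergence of the flows in [DL].

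The tools have precedents. Gradient test functions combining $u$ with a radial weight appear in [GLM, GRW, DL]. Dividing the largest curvature by $u$ goes back to [CNS2]. The use of $H/u$ together with the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$ is from [GLL]. Shifting the denominator is Tso's device [T], used in this setting in [LXZ, DL]. Lemma 3 is a case of Yuan's partial uniform ellipticity [Yu], and we include its proof.

Beyond classical facts about hypersurfaces and symmetric functions, we quote only the Evans–Krylov and Schauder estimates and the degree for elliptic operators.

## 2. Preliminaries

Dividing $F$ and $G$ by the same constant, we assume $F(\mathbf 1)=1$. Put
$$S=\sum_iF_i,\qquad Q=\sum_iF_i\kappa_i^2\ge0 .$$
Homogeneity and concavity give
$$\sum_iF_i(\kappa)\kappa_i=F(\kappa),\qquad \sum_iF_i(\kappa)\mu_i\ge F(\mu)>0\quad(\kappa,\mu\in\Gamma).\tag{3}$$
Taking $\mu=\mathbf 1$ gives $S\ge1$. Taking $\kappa=\mathbf 1$ gives $H\ge nF>0$ on $\Gamma$. Symmetry and concavity imply that $F_i\le F_j$ when $\kappa_i\ge\kappa_j$, and that $F$ is concave as a function of symmetric matrices [CNS1].

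**Lemma 3.** *There is $\theta>0$ such that $F_j\ge\theta S$ whenever $\kappa\in\Gamma$ and $\kappa_j\le0$.*

*Proof.* Let $\mathbf 1_J$ denote the indicator vector of $J\subset\{1,\dots,n\}$. Since $\Gamma$ is open, we can choose $\theta>0$ with $\mathbf 1_J-n\theta\mathbf 1\in\Gamma$ for each of the finitely many $J$ with $\mathbf 1_J\in\Gamma$.

Take $J=\{i:\kappa_i>0\}$. For small $s>0$ the vector $\mathbf 1_J-s\kappa$ has nonnegative entries, so $\mathbf 1_J\in\Gamma+\overline\Gamma\subset\Gamma$. Now (3) with $\mu=\mathbf 1_J-n\theta\mathbf 1$ gives $n\theta S<\sum_{i\in J}F_i\le nF_j$. ∎

Fix $r_0\in(r_1,r_2)$ and consider the equations
$$F(\kappa)=G_t(X,\nu),\qquad G_t=tG+(1-t)G_0,\qquad G_0=r_0\rho^{-2},\qquad 0\le t\le1.\tag{4}$$
Until Section 5, $M\subset\mathcal A$ is a smooth, star-shaped, admissible solution of (4), and $g=G_t$. All constants are independent of $M$ and $t$.

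We compute at a point of $M$, in an orthonormal basis $e_i$ of principal directions. Identifying $T_XM=\nu^\perp=T_\nu\mathbb S^n$, put $T_i=\langle X,e_i\rangle$ and
$$L=\sum_iF_i\nabla^2_{ii}-\sum_iDg(e_i)\nabla_i .$$
Differentiating (4) gives
$$\nabla_jF=\sum_iF_i\nabla_jh_{ii}=d_Xg(e_j)+\kappa_jDg(e_j).\tag{5}$$
The Gauss, Weingarten and Codazzi formulas give
$$\nabla_iu=\kappa_iT_i,\qquad \nabla^2_{ii}u=\nabla_Th_{ii}+\kappa_i-u\kappa_i^2,$$
$$\nabla_i\log\rho=\frac{T_i}{\rho^2},\qquad \nabla^2_{ii}\log\rho=\frac{1-u\kappa_i}{\rho^2}-\frac{2T_i^2}{\rho^4}.$$
With (3) and (5), these yield
$$Lu=g+d_Xg(T)-uQ,\qquad L\log\rho=\frac{S-ug-Dg(T)}{\rho^2}-\frac2{\rho^4}\sum_iF_iT_i^2.\tag{6}$$

## 3. The gradient estimate

**Lemma 4.** *Under any of (G1)–(G3), there is a constant $u_0>0$ with $u\ge u_0$ on $M$.*

*Proof.* We use an exponent $p$ with $p\ge1$ or $p\le-4/\theta$. Put $c_p=0$ in the first case and $c_p=\theta p^2/(4r_2^2)$ in the second. On $\mathcal D$ define
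$$\tau=\frac{|T|^2}{\rho^2}=1-\frac{u^2}{\rho^2},\qquad E[g]=g+d_Xg(T)+\frac{pu}{\rho^2}\big(ug+Dg(T)\big).$$

*Step 1.* We choose $p$ and $u_1\in(0,r_1/2]$ so that, for all $t$,
$$E[G_t]<c_pu\quad\text{on }\mathcal D\cap\{u<u_1\}.\tag{7}$$
Since $E$ is linear, it suffices to treat $G_0$ and $G$. For every fixed $p$,
$$E[G_0]=G_0\big(-1+(p+2)u^2/\rho^2\big)<0$$
when $u$ is small.

Put $\ell=1+d_X\log\phi(X)$, which is bounded, and $m=u\psi'/\psi$. Then $\partial_\rho(\rho G)=(\ell+m)G$. Since $d_Xu(T)=0$ and $Du(T)=|T|^2$,
$$\begin{aligned}\frac{E[G]}G&=\ell+pm\tau-u\,d_X\log\phi(\nu)+\frac{pu}{\rho^2}\big(u+D\log\phi(T)\big)\\&\le(\ell+pm)\tau+C_0(1+|p|)u,\end{aligned}$$
where $C_0$ is independent of $p$.

Under (G2), take $p=1$. Under (G3), $m$ has constant sign; take $p$ of the opposite sign with $|p|$ large. In both cases $\ell+pm\le-\varepsilon$, so $E[G]<0$ when $u$ is small.

Under (G1), we have $m=0$, $\ell\le0$ and $G=\phi$. Thus $E[G]\le C_0(\max\phi)(1+|p|)u$. This is less than $c_pu$ once $-p$ is large. So (7) holds in every case.

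*Step 2.* Suppose that $u<u_1$ at a minimum point of $\log u-p\log\rho$ on $M$. Then $\tau\ge1/2$ there. The gradient vanishes, so $\kappa_iT_i=pu\rho^{-2}T_i$ for all $i$. Hence $T$ is a principal direction, and we may take
$$e_1=T/|T|,\qquad \kappa_1=pu/\rho^2 .$$
By (6),
$$0\le uL(\log u-p\log\rho)=E[g]-uQ-\frac u{\rho^2}\big[pS+p(p-2)\tau F_1\big].$$
If $p\ge1$, the bracket is at least $p(S-F_1)\ge0$. If $p\le-4/\theta$, then $\kappa_1<0$, and by Lemma 3 the bracket is at least
$$(\theta p^2/2-|p|)S\ge\theta p^2/4 .$$
In both cases $E[g]\ge c_pu$, contradicting (7).

So $u\ge u_1$ at the minimum point, and $u\ge u_0:=u_1(r_1/r_2)^{|p|}$ on $M$. ∎

## 4. The curvature estimate

By Lemma 4, $(X,\nu)$ stays in the compact set $K=\mathcal D\cap\{u\ge u_0\}$. On $K$, the functions $g$, $1/g$ and the derivatives of $g$ are bounded uniformly in $t$.

**Lemma 5.** *If also one of (C1)–(C3) holds, then $|\kappa|\le C$ on $M$.*

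*Proof.* Let $F''$ be the second derivative of $F$ as a function of symmetric matrices. Differentiating (4) twice and using the Codazzi equation gives
$$\sum_iF_i\nabla^2_{jj}h_{ii}+F''(\nabla_jh,\nabla_jh)=\kappa_j^2D^2g(e_j,e_j)+\sum_iDg(e_i)\nabla_ih_{jj}+O(1+|\kappa_j|).$$
Insert the standard commutation formula $\nabla^2_{ii}h_{jj}=\nabla^2_{jj}h_{ii}+\kappa_i\kappa_j^2-\kappa_i^2\kappa_j$ and use $\sum_iF_i\kappa_i=g$. This gives the basic identity
$$(Lh)_{jj}=W_g(e_j)\kappa_j^2-F''(\nabla_jh,\nabla_jh)-Q\kappa_j+O(1+|\kappa_j|).\tag{8}$$
Since $G_0$ does not depend on $\nu$,
$$W_g=tW_G+(1-t)G_0,\qquad g\ge tG,\qquad \frac{Dg(e)^2}{g}\le t\,\frac{DG(e)^2}{G}.\tag{9}$$
Hence each of (C1)–(C3) passes from $G$ to $g$.

**Case (C1).** By (9) and compactness, $W_g\ge c>0$ on $K$. Let $\Lambda>0$ be the maximum of $h(e,e)/u$ over all unit tangent vectors $e$ of $M$. It is attained at a principal direction $e_1$, where $\kappa_1=\Lambda u$.

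Extend $e_1$ by parallel transport along geodesics from its base point. Then $h(e_1,e_1)-\Lambda u$ has a local maximum at that point. We apply (6) and (8). The terms containing $Q$ cancel and $F''\le0$, so
$$0\ge(Lh)_{11}-\frac{\kappa_1}{u}Lu\ge c\kappa_1^2-C(1+\kappa_1).\tag{10}$$
This bounds $\Lambda$, and therefore bounds all principal curvatures from above. Since $H>0$, they are also bounded below.

**Cases (C2) and (C3).** Now $F$ is a constant multiple of $\sigma_k^{1/k}$. We use three classical facts on $\Gamma_k$; see [HS].

First, $|\kappa|\le H$, because $\sigma_2>0$.

Second, the Newton–Maclaurin inequality $(k+1)\sigma_{k+1}\le\frac{n-k}n\sigma_1\sigma_k$, with $\sigma_{n+1}=0$, gives
$$Q=\frac{F}{k\sigma_k}\big(\sigma_1\sigma_k-(k+1)\sigma_{k+1}\big)\ge\frac{gH}{n}.\tag{11}$$

Third, $q=(\sigma_k/\sigma_1)^{1/(k-1)}$ is concave, being the geometric mean of the concave quotients $\sigma_j/\sigma_{j-1}$, $2\le j\le k$. Apply (2) to $\sigma_k^{1/k}=H^{1/k}q^{1-1/k}$ along the line of matrices through $h$ in the direction $\nabla_jh$. Since $H$ is linear,
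$$-F''(\nabla_jh,\nabla_jh)\ge\frac g{k-1}\Big(\frac{\nabla_jH}H-\frac{\nabla_jF}F\Big)^2.\tag{12}$$

Let $\Lambda$ now be the maximum of $H/(u-u_0/2)$ on $M$. At a point where it is attained, $H-\Lambda u$ also has a maximum. At that point put
$$\lambda=\frac u{u-u_0/2}\in\Big[1+\frac{u_0}{2r_2},\,2\Big],\qquad a_j=\frac{Dg(e_j)}g,\qquad b_j=\frac{T_j}u .$$
The numbers $a_j,b_j$ are bounded. We have $\nabla_jH/H=\lambda b_j\kappa_j$, and (5) gives $\nabla_jF/F=a_j\kappa_j+O(1)$. Sum (8) over $j$ and use (6) and (12):
$$0\ge LH-\frac{\lambda H}{u}Lu\ge g\sum_j\Big[\frac{W_g(e_j)}g+\frac{(\lambda b_j-a_j)^2}{k-1}\Big]\kappa_j^2+(\lambda-1)HQ-C(1+H).$$
Each bracket is nonnegative. This is clear under (C3). Under (C2), the bracket is at least
$$a_j^2-\frac{b_j^2}k+\frac{(\lambda b_j-a_j)^2}{k-1}=\frac{(ka_j-\lambda b_j)^2}{k(k-1)}+\frac{(\lambda^2-1)b_j^2}{k}\ge0 .$$
By (11), we conclude that $cH^2\le C(1+H)$ at this point, for a constant $c>0$. This bounds $\Lambda$, and hence $H$ and $|\kappa|$ on $M$. ∎

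## 5. Proof of Theorem 1

We use the following standard consequence of Y. Y. Li's degree theory [L]. Fix $\alpha\in(0,1)$.

> Let $\mathcal O\subset C^{4,\alpha}(\mathbb S^n)$ be bounded and open. For $0\le t\le1$, let $P_t[\rho]$ be a second order operator, given by a smooth function of $t$ and the 2-jet of $\rho$. Suppose these operators are uniformly elliptic on $\overline{\mathcal O}$ and have no zeros on $\partial\mathcal O$. If $P_0$ has exactly one zero in $\mathcal O$, and its linearization there is invertible, then $P_1$ has a zero in $\mathcal O$.

Take $P_t[\rho]=F(\kappa)-G_t(X,\nu)$, evaluated on the radial graph of $\rho$. In an orthonormal frame on $\mathbb S^n$, this graph has metric $\rho^2\delta_{ij}+\rho_i\rho_j$, and
$$u=\frac{\rho^2}{\sqrt{\rho^2+|d\rho|^2}},\qquad h_{ij}=\frac{\rho^2\delta_{ij}+2\rho_i\rho_j-\rho\rho_{ij}}{\sqrt{\rho^2+|d\rho|^2}}.\tag{13}$$
So $P_t$ is elliptic and concave in the second derivatives at admissible $\rho$. Its admissible $C^{4,\alpha}$ zeros are smooth.

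**Uniform bounds.** By Lemmas 4 and 5 and (13), the admissible solutions of (4) in $\mathcal A$ are uniformly bounded in $C^2$. Their curvatures lie in a fixed compact subset of $\Gamma$, because $F=G_t\ge c>0$ and $F$ vanishes on $\partial\Gamma$. The equations are therefore uniformly elliptic along these solutions.

The Evans–Krylov theorem for concave equations and the Schauder estimates [GT, Chapters 6 and 17] now bound all higher derivatives. So there is $R$ such that all these solutions satisfy $\|\rho\|_{C^{4,\alpha}}<R$ and $F>1/R$. Set
$$\mathcal O=\{\rho:\ r_1<\rho<r_2,\ \ \|\rho\|_{C^{4,\alpha}}<R,\ \ \kappa\in\Gamma,\ \ F(\kappa)>1/R\}.$$
On $\overline{\mathcal O}$, the values of $\kappa$ and $(X,\nu)$ lie in compact subsets of $\Gamma$ and $\mathcal D$. Thus $P_t$ is smooth and uniformly elliptic there. By the choice of $R$, a zero on $\partial\mathcal O$ must take the value $r_1$ or $r_2$.

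**Barriers.** At an extremum of $\rho$ we have $\nu=X/\rho$, and (13) gives
$$F\ge1/\rho\ \text{ at a maximum},\qquad F\le1/\rho\ \text{ at a minimum}.\tag{14}$$
For $t<1$, the function $G_t$ satisfies both inequalities in (1) strictly. By (14), $P_t$ has no zero on $\partial\mathcal O$ for $t<1$. If $P_1$ has a zero on $\partial\mathcal O$, it is the required solution. So we may assume that it has none.

**The equation at $t=0$.** For a solution of $F=r_0\rho^{-2}$, (14) gives $\max\rho\le r_0\le\min\rho$. Hence $\rho\equiv r_0$ is the unique zero of $P_0$ in $\mathcal O$. By (13) and $F_i(\mathbf 1)=1/n$, the linearization there is
$$v\mapsto r_0^{-2}\Big(v-\frac1n\Delta_{\mathbb S^n}v\Big),$$
which is invertible.

Therefore $P_1$ has a zero in $\mathcal O$. Its radial graph is a smooth, star-shaped, admissible solution of $F(\kappa)=G(X,\nu)$ in $\mathcal A$. ∎
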